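# A short proof of the Martínez–Mendoza theorem on τₙ-tilting modules, for every n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez and Mendoza compared two properties of a module $M$ over an Artin algebra: that its minimal projective resolution, cut off in degree $-n$, is silting, and that $M$ is tilting modulo its annihilator. They proved the harder implication for $n\le2$ and conjectured it in general. We give a short, self-contained proof of their theorem that works for every $n$. It uses one sequence of approximation triangles and dimension shifting.

## 1. Introduction

Let $\Lambda$ be an Artin algebra and let $n,m\ge1$. Modules are finitely generated left modules. Fix a module $M$ and put
$$I=\operatorname{ann}M,\qquad \Gamma=\Lambda/I,\qquad P=P_M=(P^{-n}\to\cdots\to P^0),$$
where $P$ is the part of the minimal projective resolution of $M$ in degrees $[-n,0]$.

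A *perfect* complex is an object of $K^b(\operatorname{proj}\Lambda)$. A perfect complex $T$ is *presilting* if $\operatorname{Hom}(T,T[j])=0$ for all $j>0$. It is *silting* if it also generates $K^b(\operatorname{proj}\Lambda)$ as a thick subcategory.

An *$M$-coresolution* of length $l$ of a module $G$ is an exact sequence
$$0\to G\to M_0\to\cdots\to M_l\to0,\qquad M_i\in\operatorname{add}M.$$
The module $M$ is *$m$-tilting over $\Gamma$* if $\operatorname{pd}_\Gamma M\le m$, $\operatorname{Ext}^{>0}_\Gamma(M,M)=0$, and $\Gamma$ has an $M$-coresolution of length $m$.

Put $\tau_nM=\tau\Omega^{n-1}M$ and
$$M^{\perp_{\tau_n}}=\{N:\operatorname{Hom}(N,\tau_nM)=0\text{ and }\operatorname{Ext}^j(M,N)=0\text{ for }0<j<n\}.$$
Following [MM], we call $M$

- *$\tau_n$-rigid* if $M\in M^{\perp_{\tau_n}}$;
- *$\tau_n$-tilting* if $P$ is silting;
- *$\tau_{n,m}$-tilting* if it is $\tau_n$-tilting over $\Lambda$ and $\tau_m$-rigid over $\Gamma$.

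Finally, $M$ is *sincere* if every simple module is a composition factor of $M$.

### Previous results

The paper [MM] lists several main results. The central one, which gives the characterization announced in its abstract, is the following.

**Theorem** (Martínez–Mendoza [MM, Theorem 6.10]).

*(a) If $M$ is $\tau_{n,m}$-tilting, then $M$ is $m$-tilting over $\Gamma$.*

*(b) Let $n\le2$. If $M$ is sincere and $\tau_n$-rigid over $\Lambda$, and $n$-tilting over $\Gamma$, then $M$ is $\tau_{n,n}$-tilting.*

The case $n=m=1$ belongs to the $\tau$-tilting theory of Adachi, Iyama and Reiten [AIR]. The proof in [MM] rests on nine preparatory statements (6.1–6.9), several earlier lemmas, the Auslander–Reiten approximation theory of tilting modules [AR], and results of Wei [W]. It treats $n=1$ and $n=2$ separately. Remark 6.11 of [MM] explains why it fails for $n\ge3$, and the general case of (b) is left open as Conjecture 3.

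Cao and Wei [CW] later studied *$n$-AIR-tilting modules*. They showed that silting complexes such as $P$ yield these modules, and that these modules are $n$-tilting over $\Gamma$. This implies Conjectures 1 and 2 of [MM]. In the opposite direction, from modules to silting complexes, they assume a positive answer to the rank question: is a presilting complex silting if it has as many non-isomorphic indecomposable summands as $\Lambda$? The answer is negative in general [K]. Hrbek, Hu and Zhu [HHZ] treat infinitely generated analogues, again with an extra hypothesis in this direction. I know of no earlier proof of (b) for $n\ge3$, and of none for $n=2$ other than that of [MM].

### What is new

**Theorem 1.** *The module $M$ is $\tau_n$-tilting if and only if it is sincere and $\tau_n$-rigid and $\Gamma$ has a finite $M$-coresolution.*

**Theorem 2.** *For all $n,m\ge1$, the module $M$ is $\tau_{n,m}$-tilting if and only if it is sincere and $\tau_n$-rigid over $\Lambda$ and $m$-tilting over $\Gamma$.*

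Theorem 2 contains both parts of the Martínez–Mendoza theorem, their Corollary 6.12, and their Conjecture 3. Its proof, in Sections 2 and 3, quotes no theorem of tilting or silting theory and has no case distinction on $n$.

The new step is the "if" part of Theorem 1. The obstacle in [MM] is that iterated cones appear to become too long for maps into $M$ to be lifted to $P$. We observe that a perfect complex with no positive extensions into $M$ automatically has no extensions of degree greater than $n$ into any module. So the obstruction to lifting vanishes.

The "only if" part follows the outline of [MM]. Here sincerity comes out of the same computation, with no counting of summands.

Section 4 drops sincerity, which removes the rank assumption of [CW]. Section 5 gives short proofs of the other principal results of [MM] on $\tau_n$-tilting modules. Neither section is needed for Theorems 1 and 2.

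## 2. Four elementary lemmas

We work in $D^b(\operatorname{mod}\Lambda)$ and write
$$(X,Y)^j=\operatorname{Hom}(X,Y[j]).$$
The notation $(X,Y)^{>e}=0$ means vanishing for all $j>e$. If $X$ is perfect and $N$ is a module, then $(X,N)^j=H^j\operatorname{Hom}_\Lambda(X,N)$. In particular, $(P,N)^{>n}=0$.

Put $K=H^{-n}(P)$. By minimality, $K\subseteq\operatorname{rad}P^{-n}$. The only other cohomology of $P$ is $H^0(P)=M$, so there is a triangle
$$K[n]\to P\to M\to K[n+1].\tag{1}$$

Since $\Gamma$ embeds in some $M^r$, the composition factors of $M$ are exactly the simple modules killed by $I$. These are the simple quotients of $\Gamma$. In particular, $M$ is sincere if and only if $I\subseteq\operatorname{rad}\Lambda$.

The first lemma contains [MM, Theorem 3.4]. Its proof combines a computation from [AIR] with the argument of [HHZ, Lemma 2.1].

**Lemma 2.1.** *For a module $N$,*
$$N\in M^{\perp_{\tau_n}}\iff (P,N)^{>0}=0\iff(P,P_N)^{>0}=0.$$
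*In particular, $M$ is $\tau_n$-rigid if and only if $P$ is presilting.*

*Proof.* We have $(P,N)^j=\operatorname{Ext}^j(M,N)$ for $0\le j<n$. Let $\nu$ be the Nakayama functor and $D$ the usual duality. Apply $\operatorname{Hom}(N,-)$ to the defining sequence
$$0\to\tau_nM\to\nu P^{-n}\to\nu P^{-n+1}.$$
Since $\operatorname{Hom}(N,\nu Q)\cong D\operatorname{Hom}(Q,N)$ for projective $Q$, we get $\operatorname{Hom}(N,\tau_nM)\cong D(P,N)^n$. This proves the first equivalence. The triangle (1) for $N$ gives $(P,P_N)^j\cong(P,N)^j$ for $j>0$, which proves the second. ∎

**Lemma 2.2.** *If $M$ is $\tau_n$-rigid and $G$ has a finite $M$-coresolution, then $G$ has one of length $n$.*

*Proof.* A shorter coresolution can be padded with zeros. Given one of length $l>n$, put $Z=\ker(M_{l-1}\to M_l)$. Dimension shifting gives $(P,Z)^1\cong(P,G)^l=0$. Hence $\operatorname{Hom}(M,M_{l-1})\to\operatorname{Hom}(M,M_l)$ is onto, so $M_{l-1}\to M_l$ splits. Thus $Z\in\operatorname{add}M$, and we have a coresolution of length $l-1$. ∎

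The next lemma is a form of the familiar fact that simple modules detect projective dimension.

**Lemma 2.3.** *Let $G$ be a module having every simple module as a quotient. If $X$ is perfect and $(X,G)^{>n}=0$, then $(X,N)^{>n}=0$ for every module $N$.*

*Proof.* For large $j$, the functor $(X,-)^j$ vanishes on all modules. Suppose that $j>n$ and that $(X,-)^{j+1}$ vanishes on all modules. Then $(X,-)^j$ is right exact. It vanishes on $G$, hence on all simple modules, and hence on all modules by induction on length. Descending induction on $j$ finishes the proof. ∎

### The approximation triangles

Let $T$ be a presilting complex with terms in degrees $[-n,0]$. Starting from $X_0=\Lambda$, choose triangles
$$X_i\xrightarrow{f_i}T_i\to X_{i+1}\to X_i[1]\qquad(i\ge0)\tag{2}$$
such that $T_i\in\operatorname{add}T$ and every map $X_i\to T$ factors through $f_i$. For instance, take as the components of $f_i$ a finite set of generators of $\operatorname{Hom}(X_i,T)$ over the base ring. All $X_i$ are perfect.

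For any $Y$ we have exact sequences
$$(T_i,Y)^{j-1}\to(X_i,Y)^{j-1}\to(X_{i+1},Y)^j\to(T_i,Y)^j.\tag{3}$$
They give the following rule.

> (†) If $(T,Y)^{>0}=0=(X_i,Y)^{>0}$ and every map $X_i\to Y$ factors through $f_i$, then $(X_{i+1},Y)^{>0}=0$.

Since $(\Lambda,T)^{>0}=0$, rule (†) shows that $(X_i,T)^{>0}=0$ for all $i$.

The last lemma is standard in substance; compare [AI, Proposition 2.23] and [W].

**Lemma 2.4.** *The following are equivalent:*

*(i) $T$ is silting;*

*(ii) $(X_{n+1},\Lambda)^{n+1}=0$;*

*(iii) $X_n\in\operatorname{add}T$.*

*Proof.* (i)⇒(ii). Consider the objects $Y$ for which there is an $e$ with $(X_i,Y)^{>e}=0$ for all $i$. They form a thick subcategory containing $T$, and hence containing $\Lambda$. So $(X_i,\Lambda)^i=0$ for large $i$. As $(T,\Lambda)^{>n}=0$, sequence (3) gives $(X_i,\Lambda)^i\cong(X_{i+1},\Lambda)^{i+1}$ for all $i>n$.

(ii)⇒(iii). Since $(X_{n+1},T)^{>0}=0$, the triangles (2) give
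$$(X_{n+1},X_n)^1\cong(X_{n+1},X_{n-1})^2\cong\cdots\cong(X_{n+1},\Lambda)^{n+1}=0.$$
So $f_n$ is a split monomorphism.

(iii)⇒(i). By (2), the objects $X_n,X_{n-1},\dots,X_0=\Lambda$ all lie in the triangulated subcategory generated by $\operatorname{add}T$. ∎

The proof of (i)⇒(iii) works with any projective module as $X_0$. So for silting $T$, the category $\operatorname{add}T$ generates $K^b(\operatorname{proj}\Lambda)$ without taking further summands, as in the definition used in [MM].

## 3. Proofs of the main theorems

In both directions of Theorem 1, Lemma 2.1 shows that $M$ is $\tau_n$-rigid, $P$ is presilting, and $(P,M)^{>0}=0$. We use the triangles (2) with $T=P$.

### Theorem 1, "if"

By Lemma 2.2 there is an $M$-coresolution $0\to\Gamma\to M_0\to\cdots\to M_n\to0$. If $X$ is perfect and $(X,M)^{>0}=0$, dimension shifting gives
$$(X,\Gamma)^j\cong(X,M_n)^{j-n}=0\qquad(j>n).$$
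Since $M$ is sincere, every simple module is a quotient of $\Gamma$. So Lemma 2.3 yields, for perfect $X$,
$$(X,M)^{>0}=0\quad\Longrightarrow\quad(X,N)^{>n}=0\ \text{ for every module }N.\tag{4}$$

We claim that $(X_i,M)^{>0}=0$ for all $i$. This is clear for $X_0=\Lambda$. If it holds for $X_i$, then $(X_i,K)^{n+1}=0$ by (4). By (1), every map $X_i\to M$ lifts to $P$, and therefore factors through $f_i$. Now (†) gives the claim for $X_{i+1}$.

Applying (4) once more gives $(X_{n+1},\Lambda)^{n+1}=0$. By Lemma 2.4, $P$ is silting. ∎

### Theorem 1, "only if"

By Lemma 2.4, $X_n\in\operatorname{add}P$. Put $N_i=H^0(X_i)$. Put also $M_i=H^0(T_i)$ for $i<n$, and $M_n=N_n$. Then $N_0=\Lambda$ and all $M_i$ lie in $\operatorname{add}M$.

By induction, no $X_i$ has cohomology in positive degrees. So for $0\le i<n$ we have exact sequences
$$H^{-1}(X_{i+1})\to N_i\to M_i\to N_{i+1}\to0.\tag{5}$$
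Objects of $\operatorname{add}P$ have no cohomology in degrees strictly between $-n$ and $0$. Hence the connecting maps of (2) give surjections
$$H^{i-n}(X_n)\twoheadrightarrow\cdots\twoheadrightarrow H^{-2}(X_{i+2})\twoheadrightarrow H^{-1}(X_{i+1}).\tag{6}$$
(For $i=n-1$ this chain has a single term.) For the same reason, its first term is zero when $0<i<n$. Thus the sequences (5) splice to an exact sequence
$$\Lambda\xrightarrow{g}M_0\to\cdots\to M_n\to0,\qquad g=H^0(f_0).$$

We have $I\subseteq\ker g$ because $IM_0=0$. Conversely, every map $\Lambda\to M$ lifts to $P$ and so factors through $g$. Hence $\ker g$ annihilates $M$. Therefore $\ker g=I$, and we obtain an $M$-coresolution
$$0\to\Gamma\to M_0\to\cdots\to M_n\to0.\tag{7}$$

It remains to prove sincerity. By (5) and (6) with $i=0$,
$$I\text{ is the image of }H^{-n}(X_n)\text{ under a morphism }X_n\to\Lambda[n].\tag{8}$$
Any morphism $P\to\Lambda[n]$ is given by a homomorphism $P^{-n}\to\Lambda$, and this sends $K\subseteq\operatorname{rad}P^{-n}$ into $\operatorname{rad}\Lambda$. Since $X_n\in\operatorname{add}P$, we conclude that $I\subseteq\operatorname{rad}\Lambda$. So $M$ is sincere. ∎

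### Theorem 2

Let $Q=(Q^{-m}\xrightarrow{d}Q^{-m+1}\to\cdots\to Q^0)$ be the truncated minimal projective resolution of $M$ over $\Gamma$. By Lemma 2.1 over $\Gamma$, the module $M$ is $\tau_m$-rigid over $\Gamma$ exactly when $\operatorname{Hom}_\Gamma(Q,M)$ is exact in positive degrees. This holds if $M$ is $m$-tilting over $\Gamma$. So the "if" part follows from Theorem 1.

Conversely, let $M$ be $\tau_{n,m}$-tilting. By Theorem 1, it is sincere and $\tau_n$-rigid, and $\Gamma$ has a finite $M$-coresolution. Lemma 2.2 over $\Gamma$ gives one of length $m$.

The projective $\Gamma$-module $Q^{-m}$ embeds in some $M^r$. This embedding factors through $d$, because $\operatorname{Hom}_\Gamma(d,M)$ is onto. So $d$ is injective and $Q$ is a projective resolution of $M$. Hence $\operatorname{pd}_\Gamma M\le m$ and $\operatorname{Ext}_\Gamma^{>0}(M,M)=0$. ∎

The embedding argument in the last paragraph also appears in [CW, Proposition 4.3].

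## 4. Modules that are not sincere

**Theorem 3.** *Suppose that $M$ is $\tau_n$-rigid and that $\Gamma$ has a finite $M$-coresolution. Let $E$ be the direct sum of the projective covers of the simple modules that are not composition factors of $M$. Then $P\oplus E[n]$ is silting.*

*Proof.* Put $T=P\oplus E[n]$ and $W=M\oplus E[n]$. From (1) we get a triangle
$$K[n]\to T\to W\to K[n+1].$$
We have $(T,W)^{>0}=0$, because $(P,M)^{>0}$, $\operatorname{Hom}(E,M)$ and $(T,E)^{>n}$ all vanish. Since also $(T,K)^{>n}=0$, the triangle shows that $T$ is presilting.

If $X$ is perfect and $(X,W)^{>0}=0$, then $(X,E)^{>n}=0$, and $(X,\Gamma)^{>n}=0$ as before. Every simple module is a quotient of $\Gamma\oplus E$. By Lemma 2.3, implication (4) holds with $W$ in place of $M$. The two paragraphs following (4) now apply verbatim with $T,W$ in place of $P,M$. ∎

By [CW, Definition 4.1], $M$ is *$n$-AIR-tilting* if there are exact sequences
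$$\Sigma^{-n}\to\cdots\to\Sigma^0\to M\to0,\qquad \Lambda\to M_0\to\cdots\to M_n\to0,$$
with $\Sigma^j$ projective and $M_i\in\operatorname{add}M$, such that $\operatorname{Hom}(\Sigma,M)$ is exact in positive degrees and
$$0\to\operatorname{Hom}(M_n,M)\to\cdots\to\operatorname{Hom}(M_0,M)\to M\to0$$
is exact.

In this situation $P$ is a direct summand of $\Sigma$, so $M$ is $\tau_n$-rigid. The kernel of $\Lambda\to M_0$ is $I$, as in the proof of (7). So Theorem 3 applies. Thus every $n$-AIR-tilting module is $H^0$ of a silting complex in degrees $[-n,0]$ with no intermediate cohomology, without any assumption on the rank question.

## 5. The other results of Martínez and Mendoza

Throughout this section, except in the final remark, $M$ is $\tau_n$-tilting. We keep the notation from the proof of Theorem 1. The first proposition uses the argument of Cao and Wei [CW, Proposition 4.2], which we include for completeness.

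**Proposition 5.1** (Conjecture 2 of [MM]). *The complex $\bar P=\Gamma\otimes_\Lambda P$ is a projective resolution of $M$ over $\Gamma$. Consequently, $\operatorname{Ext}^j_\Gamma(M,N)\cong(P,N)^j$ for all $\Gamma$-modules $N$, and $M$ is $n$-tilting over $\Gamma$.*

*Proof.* Put $B=\operatorname{End}_\Lambda M$, $F=\operatorname{Hom}_\Lambda(-,M)$ and $F'=\operatorname{Hom}_B(-,M)$. The evaluation map $L\to F'FL$ is invertible for $L\in\operatorname{add}M$.

We saw after (4) that every map $X_i\to M$ factors through $f_i$. Since $(X_i,M)^0=\operatorname{Hom}(N_i,M)$, the functor $F$ turns (7) into a projective resolution of the $B$-module $F\Gamma=M$. Applying $F'$ to its projective terms returns $M_0\to\cdots\to M_n$. Hence $\operatorname{Ext}_B^{>0}(M,M)=0$, and $\Gamma\to F'F\Gamma$ is invertible.

We have $F\bar P=FP$, so by Lemma 2.1 the sequence
$$0\to B\to F\bar P^0\to\cdots\to F\bar P^{-n}\to0$$
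is exact. The functors $\operatorname{Ext}^{>0}_B(-,M)$ vanish on its terms. Working from the right, we see that they also vanish on its kernels. So the sequence stays exact under $F'$, which turns it into
$$0\to\bar P^{-n}\to\cdots\to\bar P^0\to M\to0.$$
The formula for Ext follows. Together with (7), it shows that $M$ is $n$-tilting over $\Gamma$. ∎

The number of non-isomorphic indecomposable summands of a tilting module equals the number of simple modules [Mi, Theorem 1.19]. As $I\subseteq\operatorname{rad}\Lambda$, the modules $M$ and $\Lambda$ have equally many such summands. With sincerity, this is [MM, Theorem 5.7(a)].

Let $\operatorname{gen}_nM$ consist of the modules $N$ admitting an exact sequence $M'_n\to\cdots\to M'_1\to N\to0$ with $M'_i\in\operatorname{add}M$. Write $\operatorname{gen}M=\operatorname{gen}_1M$.

**Proposition 5.2** ([MM, Theorem 4.2]). *We have $M^{\perp_{\tau_n}}=\operatorname{gen}_nM$. Every module in this class is a quotient of some $M^r$ with kernel in the class.*

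*Proof.* Given a sequence as above, let $L$ be the kernel of its first map. Dimension shifting gives $(P,N)^j\cong(P,L)^{j+n}=0$ for $j>0$.

Conversely, suppose that $(P,N)^{>0}=0$. By (3), $(X_1,N)^1\cong(X_n,N)^n=0$. So every map $\Lambda\to N$ factors through $f_0$, and hence through $M_0$. Thus $N\in\operatorname{gen}M$, and a finite set of generators of $\operatorname{Hom}(M,N)$ defines a surjection $M^r\to N$.

This map stays surjective under $(P,-)^0=\operatorname{Hom}(M,-)$. So its kernel $N'$ satisfies $(P,N')^{>0}=0$. Now iterate. ∎

By Propositions 5.1 and 5.2,
$$M^{\perp_{\tau_n}}=\{N\in\operatorname{mod}\Gamma:\operatorname{Ext}^{>0}_\Gamma(M,N)=0\}.$$
This class contains the injective $\Gamma$-modules. The right Ext-orthogonal class of a tilting module is preenveloping [AR, dual of Theorem 5.5], so this class is preenveloping in $\operatorname{mod}\Gamma$. Composing with $N\to N/IN$ shows that it is preenveloping in $\operatorname{mod}\Lambda$. This is Conjecture 1 of [MM].

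We also recover [MM, Theorem 6.21], since each of its five conditions is equivalent to $\operatorname{pd}_\Gamma M\le m$. For the three conditions "$\tau_m$-rigid", "$m$-tilting" and "partial $m$-tilting" over $\Gamma$, this follows from Proposition 5.1, Lemma 2.1 and Theorem 2. The other two consist of this bound together with properties established above.

**Proposition 5.3** ([MM, Theorems 5.7(b) and 5.8(a)–(g)]). *The following are equivalent.*

*(a) $M$ is $n$-tilting over $\Lambda$.*

*(b) $\Lambda$ has an $M$-coresolution of length $n$.*

*(c) $I=0$.*

*(d) $\operatorname{Ext}^j_\Lambda(M,\operatorname{gen}M)=0$ for all $j\ge n$.*

*(e) $\operatorname{Ext}^{n+1}_\Lambda(M,\operatorname{gen}M)=0$.*

*(f) $M$ is $\tau_{n+1}$-rigid.*

*(g) $\operatorname{pd}_\Lambda M\le n$.*

*Proof.* The implications (a)⇒(b)⇒(c) and (d)⇒(e) are clear. Theorem 2 with $m=n$ gives (c)⇒(a). Under (a), the functor $\operatorname{Ext}^n(M,-)$ is right exact and the higher ones vanish, which gives (d).

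For (e)⇒(f), use the theorem of Auslander and Smalø [AS, Proposition 5.8] that $\operatorname{Ext}^1(L,\operatorname{gen}M)=0$ if and only if $\operatorname{Hom}(M,\tau L)=0$. Take $L=\Omega^nM$, and note that $\operatorname{Ext}^j(M,M)\subseteq(P,M)^j=0$ for $1\le j\le n$.

Assume (f), and let $P^{-n-1}$ be the next term of the minimal resolution. By Lemma 2.1 for $n$ and $n+1$, both maps in the complex
$$\operatorname{Hom}(P^{-n+1},M)\to\operatorname{Hom}(P^{-n},M)\to\operatorname{Hom}(P^{-n-1},M)$$
are onto. So the last term is zero. Sincerity gives $P^{-n-1}=0$, which is (g).

Finally, (g) gives $K=0$, and then $I=0$ by (8). ∎

**Remark.** The arXiv version of [MM, Theorem 5.8] lists one more equivalent condition, (h): $\operatorname{Ext}^{n+1}(M,M)=0$. This condition must be omitted, as the following example shows.

Let $\Lambda$ be the self-injective Nakayama algebra with radical square zero whose indecomposable projectives $Q_j$, for $j\in\mathbb Z/(n+2)$, have top $S_j$ and socle $S_{j+1}$. Take
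$$M=S_0\oplus\bigoplus_{j\ne n}Q_j.$$
Since $\Omega^jS_0=S_j$, we have $\operatorname{Ext}^j(M,M)=0$ for $1\le j\le n+1$. Also $\tau_nM=S_n$, and $\operatorname{Hom}(M,S_n)=0$. The complex
$$P=(Q_n\to\cdots\to Q_0)\oplus\bigoplus_{j\ne n}Q_j$$
generates every $Q_j$. Thus $M$ is $\tau_n$-tilting and satisfies (h), but has infinite projective dimension.

We have not reproved the application to finitistic dimension [MM, Corollary 6.16] or the description of compatible classes [MM, Theorem 6.20]. The correspondence in [MM, Theorem 7.6] was stated there conditionally on Conjecture 3, and Theorem 2 supplies that hypothesis.
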